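\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{subsection}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\ev}{\operatorname{ev}}

\title[The quasianalytic exponential law]
{A Short Proof of the Exponential Law for Quasianalytic
Denjoy--Carleman Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be an $\cL$-intersectable quasianalytic weight sequence of
moderate growth. Kriegl, Michor, and Rainer proved that the
$C^Q$-mappings between convenient vector spaces form a cartesian closed
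category. We give a short proof, starting from their definition by
curves. Both implications of the exponential law are reduced to one
estimate for real functions of two real variables. We also show that a
weight sequence $Q$ is $\cL$-intersectable exactly when
$Q_k^{1/k}\ge c\log k$ for some $c>0$.
\end{abstract}

\maketitle

The exponential law for a class of mappings says that $f(x,y)$ belongs to
the class precisely when $f^\vee:x\mapsto f(x,\cdot)$ does, as a mapping
into a function space. For smooth and for real analytic mappings it is the
basis of the calculus in \cite{KM97}. Kriegl, Michor, and Rainer proved it
for non-quasianalytic Denjoy--Carleman classes in \cite{KMRc}. In
\cite[3.3]{KMRq} they proved it for quasianalytic classes $C^Q$ of moderate
growth which are intersections of non-quasianalytic classes $C^L$. A
mapping is then called $C^Q$ if it preserves $C^L$-curves for each of these
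$L$. We reprove the latter theorem in (\ref{main}), with the same
definitions and hypotheses.

The proof in \cite{KMRq} establishes an exponential law on Banach spaces,
using auxiliary weakly log-convex classes, and transfers it to convenient
vector spaces. The transfer needs the bounded sets of $C^L(U,F)$. These are
identified by a uniform boundedness principle, which rests on the closed
graph theorem for webbed spaces. The converse implication is imported from
\cite{KMRc}. A second proof was given in \cite{KMRu} and extended to weight
matrices in \cite{Sch}. It covers more classes than we do, among them the
real analytic and the Beurling classes. It defines mappings by Banach plots
and builds the function spaces from Whitney jets on Banach spaces. To
recover the statement about curves it needs a comparison theorem
\cite[Section 7]{KMRu} and the results of \cite{KMRq} on testing along
curves.

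The proof below needs no description of the bounded sets of $C^Q(U,F)$, no
uniform boundedness principle for it, no jet spaces, and no auxiliary
weakly log-convex classes. By the definition of the topology, $f^\vee$ is
$C^Q$ if and only if all the functions
\[
h(t,s)=\ell\bigl(f(c_1(t),c_2(s))\bigr)
\]
define $C^L$-curves in $C^M(\R)$. Here $\ell$ is a continuous linear
functional, $c_1$ is a $C^L$-curve, and $c_2$ is a $C^M$-curve. We keep the
two weights $L$ and $M$ separate. The condition then amounts to an estimate
for $\partial_t^j\partial_s^kh$, see (\ref{two}). The chain rule derives
this estimate from the regularity of $f$, and restriction to the diagonal
$t=s$ gives the converse.

Several ingredients are adapted from earlier work. Reduction to two
variables is how the smooth exponential law is proved in
\cite[Section 3]{KM97}. Lemma (\ref{seq}) is a form of the projective
description of Roumieu classes, see \cite{Kom82} and \cite[9.2]{KM97}. Its
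combination with Fa\`a di Bruno's formula follows \cite[2.7]{KMRq}.
Proposition (\ref{test}) is part of \cite[2.7]{KMRq} and goes back to Boman
\cite{Bo67}; we give a shorter version of the argument. No result of
\cite{KMRc}, \cite{KMRq}, or \cite{KMRu} is used in the proofs. Besides
textbook analysis, we quote only the facts stated in (\ref{conv}),
(\ref{spaces}), and the proof of (\ref{bump}).

Section \ref{sec:int} is not needed for the exponential law. It shows that
$\cL$-intersectability is a plain growth condition, which confirms the
conjecture in \cite[1.9]{KMRq}.

\section{Weight sequences, curves, and function spaces}

\subsection{Weight sequences}\label{weights}
A \emph{weight sequence} is a positive sequence $M=(M_k)_{k\ge0}$ with
$M_0=1\le M_1$ whose quotients $\mu_k=M_k/M_{k-1}$ are nondecreasing. It
satisfies $M_jM_k\le M_{j+k}$ and
\begin{equation}\label{comp}
M_p\,M_{\alpha_1}\cdots M_{\alpha_p}\le M_1^p\,M_j
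\qquad(\alpha_i\ge1,\ \alpha_1+\dots+\alpha_p=j).
\end{equation}
To see \eqref{comp}, write the products
$M_{\alpha_i}/M_1=\mu_2\cdots\mu_{\alpha_i}$ one after the other. There are
$j-p$ factors, and the $m$-th is at most $\mu_{m+1}\le\mu_{p+m}$. So their
product is at most $M_j/M_p$.

We call $M$ \emph{non-quasianalytic} if $\sum_k1/(k\mu_k)<\infty$, which is
the Denjoy--Carleman condition, and \emph{quasianalytic} otherwise. It has
\emph{moderate growth} if $M_{j+k}\le D^{j+k}M_jM_k$ for some $D$ and all
$j,k$. Let $\cF^M$ be the set of real sequences $(a_k)$ such that
$|a_k|\le C\rho^kk!\,M_k$ for some $C,\rho>0$ and all $k$.

For a weight sequence $Q$ let $\cL(Q)$ be the set of non-quasianalytic
weight sequences $L\ge Q$. It contains $(k!\,Q_k)$. (In \cite{KMRq} also
$L_0>1$ is allowed. Replacing $L_k$ by $L_0^{k-1}L_k$ shows that this
yields no further spaces.) We call $Q$ \emph{$\cL$-intersectable} if
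\[
\cF^Q=\bigcap_{L\in\cL(Q)}\cF^L .
\]

\subsection{Convenient vector spaces}\label{conv}
A Hausdorff locally convex space $E$ is \emph{convenient} if its
Mackey--Cauchy sequences converge. Its continuous dual is denoted by $E^*$.
A \emph{disk} is a closed bounded absolutely convex set $B\subseteq E$, and
$E_B$ is its linear span, normed by the Minkowski functional
$\|\cdot\|_B$. We use the following facts for convenient $E$, see
\cite[2.13, 2.14]{KM97}.
\begin{itemize}
\item Each $E_B$ is a Banach space.
\item A set $U$ is $c^\infty$-open if and only if each $U\cap E_B$ is open
in $E_B$.
\item A curve $c:\R\to E$ is smooth if $\ell\circ c$ is smooth for all
$\ell\in E^*$.
\end{itemize}
From now on $E,E_i,F$ are convenient, and $U\subseteq E$ and
$U_i\subseteq E_i$ are $c^\infty$-open. The letter $I$ denotes a
nondegenerate compact interval.

\subsection{The function spaces}\label{spaces}
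For a weight sequence $M$ and $\rho>0$ let $C^M_\rho(I)$ be the Banach
space of smooth functions $g$ on $I$ for which the norm
$\sup_{k,\,s\in I}|g^{(k)}(s)|/(\rho^kk!\,M_k)$ is finite. As usual,
\[
C^M(I)=\varinjlim_\rho C^M_\rho(I),\qquad
C^M(\R)=\varprojlim_I C^M(I).
\]
These locally convex spaces are complete \cite[Theorem 2.6]{Kom73}. A curve
$c$ in a locally convex space is a \emph{$C^M$-curve} if
$\ell\circ c\in C^M(\R)$ for each continuous linear functional $\ell$.

The following definitions are those of \cite[1.10]{KMRq}. For
non-quasianalytic $L$, a mapping $f:U\to F$ is $C^L$ if it takes
$C^L$-curves in $U$ to $C^L$-curves. For quasianalytic
$\cL$-intersectable $Q$, it is $C^Q$ if it is $C^L$ for each $L\in\cL(Q)$.
The space $C^Q(U,F)$ of these mappings has the initial topology with
respect to
\begin{equation}\label{init}
T_{L,c,\ell}:C^Q(U,F)\to C^L(\R),\qquad f\mapsto\ell\circ f\circ c,
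\end{equation}
where $L\in\cL(Q)$, $c$ is a $C^L$-curve in $U$, and $\ell\in F^*$.
Continuous linear mappings and composites of $C^Q$-mappings are clearly
$C^Q$. A mapping into a finite product is $C^Q$ if and only if its
components are.

The space $C^Q(U,F)$ is convenient. Indeed, let $(f_n)$ be Mackey--Cauchy.
Constant curves in \eqref{init} show that point evaluations are bounded, so
$f_n$ converges pointwise to some $f:U\to F$. Each sequence
$T_{L,c,\ell}f_n$ converges in the complete space $C^L(\R)$, and its limit
must be $\ell\circ f\circ c$. Hence $f$ is $C^Q$ and $f_n\to f$.

\medskip
Let $\cR$ be the set of nondecreasing sequences $R=(R_n)_{n\ge 0}$ with
$1\le R_n\to\infty$. For $R\in\cR$ and $\rho>0$ the sequence
$\rho^n/R_n^n$ is bounded. The next lemma is a converse.

\begin{lemma}\label{seq}
Let $a_n\ge0$. Suppose that for each $R\in\cR$ there is a $C$ with
$a_n\le(CR_n)^{n+1}$ for all $n$. Then there is a $\rho$ with
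$a_n\le\rho^{n+1}$ for all $n$.
\end{lemma}

\begin{proof}
Put $A_n=\max\{1,\,a_m^{1/(m+1)}:m\le n\}$. If $A$ is unbounded, then
$R=\sqrt A$ lies in $\cR$. The hypothesis, with $C\ge1$, gives
$A_n\le C\sqrt{A_n}$. Thus $A_n\le C^2$, a contradiction.
\end{proof}

\begin{lemma}\label{taylor}
Let $X$ be a normed space and $S$ a set of linear functionals with
$\|x\|=\sup_{\lambda\in S}|\lambda(x)|$ for $x\in X$. Let
$\gamma_j:I\to X$, $j\ge0$, be bounded mappings such that
$(\lambda\circ\gamma_j)'=\lambda\circ\gamma_{j+1}$ for all $j$ and all
$\lambda\in S$. Then $\gamma_0$ is smooth and $\gamma_0^{(j)}=\gamma_j$.
\end{lemma}

\begin{proof}
Taylor's formula for the functions $\lambda\circ\gamma_j$ gives
\[
\|\gamma_j(t+u)-\gamma_j(t)-u\gamma_{j+1}(t)\|
\le u^2\sup_I\|\gamma_{j+2}\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{curve}
Let $L$ be a weight sequence and $c$ a $C^L$-curve in $E$. For each $I$ and
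each $R\in\cR$ there is a disk $B$ such that $c:I\to E_B$ is smooth and
\[
\|c^{(k)}(t)\|_B\le k!\,L_kR_k^k\qquad(t\in I,\ k\ge0).
\]
\end{lemma}

\begin{proof}
The curve $c$ is smooth by (\ref{conv}). The set of all
$c^{(k)}(t)/(k!\,L_kR_k^k)$ with $t\in I$ and $k\ge0$ is weakly bounded,
hence bounded. Let $B$ be its closed absolutely convex hull. By the bipolar
theorem we may apply (\ref{taylor}) to $X=E_B$, with $S$ the polar of $B$
and $\gamma_j=c^{(j)}$.
\end{proof}

By (\ref{curve}) and (\ref{seq}), testing curves with all bounded linear
functionals would give the same $C^L$-curves.

\section{Preparing for cartesian closedness: two estimates}

We first describe the $C^L$-curves in $C^M(\R)$. Then we bound the
derivatives of a $C^L$-mapping.

\subsection{Functions of two variables}\label{mixed}
Let $L$ and $M$ be weight sequences. For smooth $h:\R^2\to\R$ put
\[
a_n(h,I)=\max_{j+k=n}\ \sup_{I\times I}\
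\frac{|\partial_1^j\partial_2^kh|}{j!\,L_j\;k!\,M_k}.
\]
We say that $h$ is $C^{L,M}$ if it is smooth and for each $I$ there is a
$\rho$ with $a_n(h,I)\le\rho^{n+1}$ for all $n$.

\begin{proposition}\label{two}
A function $h:\R^2\to\R$ is $C^{L,M}$ if and only if
$h^\vee:t\mapsto h(t,\cdot)$ is a $C^L$-curve in $C^M(\R)$.
\end{proposition}

\begin{proof}
($\Rightarrow$) Clearly $h^\vee$ has values in $C^M(\R)$. Let $\lambda$ be
a continuous linear functional on this space. For every sufficiently large
$I$ it factors over a continuous linear functional on $C^M(I)$. Fix such an
$I$ and take $\rho$ as in (\ref{mixed}). For $t\in I$ the function
$\gamma_j(t)=\partial_1^jh(t,\cdot)|_I$ has norm at most
$\rho^{j+1}j!\,L_j$ in $C^M_\rho(I)$. Apply (\ref{taylor}) with the
functionals $g\mapsto g^{(k)}(s)/(\rho^kk!\,M_k)$. It shows that
$\gamma_0:I\to C^M_\rho(I)$ is smooth with derivatives $\gamma_j$. So
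$\lambda\circ h^\vee$ is smooth on $I$, and
$|(\lambda\circ h^\vee)^{(j)}|\le C\rho^{j+1}j!\,L_j$ there.

($\Leftarrow$) Fix $I$ and $R\in\cR$. Let $X$ be the Banach space of smooth
functions $g$ on $I$ with
\[
\|g\|_X=\sup_{k,\,s\in I}\frac{|g^{(k)}(s)|}{k!\,M_kR_k^k}<\infty .
\]
Each $C^M_\rho(I)$ is continuously included in $X$. Therefore restriction
$C^M(\R)\to X$ is continuous, and $\gamma(t)=h(t,\cdot)|_I$ is a
$C^L$-curve in $X$. By (\ref{curve}) it is smooth, and
$\|\gamma^{(j)}(t)\|_X\le C\,j!\,L_jR_j^j$ for $t\in I$.

The functions $h_{jk}(t,s)=(\gamma^{(j)}(t))^{(k)}(s)$ are continuous on
$I\times I$, with $\partial_1h_{jk}=h_{j+1,k}$ and
$\partial_2h_{jk}=h_{j,k+1}$. So $h=h_{00}$ is smooth there, and
\[
|\partial_1^j\partial_2^kh|\le C\,j!\,L_jR_j^j\;k!\,M_kR_k^k .
\]
Hence $a_n(h,I)\le CR_n^n$. Since $R$ was arbitrary, (\ref{seq}) applies.
\end{proof}

\begin{lemma}\label{bump}
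Let $L$ be a non-quasianalytic weight sequence, $J$ an open interval, and
$t_0\in J$. There is a smooth function $\varphi$ with compact support in
$J$ which equals $1$ near $t_0$ and satisfies
$|\varphi^{(k)}|\le C\,2^kk!\,L_k$ for some $C$ and all $k$.
\end{lemma}

The point of this classical fact is that only $C$, and not the base $2$,
depends on $J$.

\begin{proof}
We use \cite[Theorem 1.3.5]{Ho}: if $a_1\ge a_2\ge\dots>0$ and
$a=\sum_k a_k<\infty$, then there is a smooth $u$ with support in $[0,a]$,
with $\int u=1$, and with $|u^{(k-1)}|\le2^{k-1}/(a_1\cdots a_k)$ for
$k\ge1$.

Take $a_k=\min\{\delta,\,L_{k-1}/(kL_k)\}$. Then $a\to0$ as $\delta\to0$,
so we can fix $\delta>0$ with $[t_0-2a,t_0+2a]\subseteq J$. Since
$a_k=L_{k-1}/(kL_k)$ for all but finitely many $k$, we have
$1/(a_1\cdots a_k)\le C\,k!\,L_k$. The function
$\varphi(t)=\int_{t-t_0-a}^{t-t_0+2a}u$ has the required properties.
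\end{proof}

\begin{proposition}[cf.\ {\cite[2.7]{KMRq}}]\label{test}
Let $L$ be a non-quasianalytic weight sequence, let $g:U\to\R$ be $C^L$,
and let $B\subseteq E$ be a disk. Then $g$ is Fr\'echet smooth on the open
subset $U\cap E_B$ of $E_B$. For each $K\subseteq U\cap E_B$ which is
compact in $E_B$,
\[
\Bigl(\sup_{y\in K}\|g^{(k)}(y)\|\Bigr)_k\in\cF^L .
\]
\end{proposition}

\begin{proof}
All norms refer to $E_B$. For $y\in U\cap E_B$ and small $v\in E_B$, the
curve $t\mapsto y+v\sin t$ is a $C^L$-curve in $U$. So $g$ is smooth along
lines, and $d_v^kg(y)=\partial_t^k|_{t=0}\,g(y+tv)$ exists for all
$v\in E_B$. Fix $x\in U\cap E_B$ and $\varepsilon>0$ such that the closed
$\varepsilon$-ball about $x$ lies in $U$.

\emph{Bounds along lines.} For $n\ge1$ choose
$t_n\in J_n=(\frac1{n+1},\frac1n)$ and a corresponding $\varphi_n$ from
(\ref{bump}). Put $\psi_n(t)=(t-t_n)\varphi_n(t)$. By Leibniz' rule there
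are $C_n\ge1$ with
$|\varphi_n^{(k)}|,|\psi_n^{(k)}|\le C_n2^kk!\,L_k$ for all $k$. Put
$\delta_n=\varepsilon\,2^{-n-1}/C_n$. We claim that for some $n$,
\begin{equation}\label{claim}
|d_v^kg(x+w)|\le n^{k+1}k!\,L_k
\qquad\text{for all $k$ and all }\|v\|,\|w\|\le\delta_n .
\end{equation}
Otherwise choose for each $n$ a triple $k_n,v_n,w_n$ violating
\eqref{claim}, and put
\[
c=x+\sum_{n\ge1}(\varphi_nw_n+\psi_nv_n).
\]
The series and all its termwise derivatives converge uniformly in $E_B$,
and $\|(c-x)^{(k)}\|\le\varepsilon\,2^kk!\,L_k$ for $k\ge0$. So $c$ is a
$C^L$-curve in $U$. Near $t_n$ it equals $x+w_n+(t-t_n)v_n$, whence
\[
|(g\circ c)^{(k_n)}(t_n)|=|d_{v_n}^{k_n}g(x+w_n)|
>n^{k_n+1}k_n!\,L_{k_n}.
\]
Since all $t_n$ lie in $[0,1]$, this contradicts $g\circ c\in C^L(\R)$.

Take $n$ as in \eqref{claim}, and let $W$ be the open $\delta_n$-ball about
$x$. By homogeneity,
\[
|d_v^kg(y)|\le b_k\|v\|^k\quad(y\in W,\ v\in E_B),
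\qquad\text{where } b_k=n\,(n/\delta_n)^kk!\,L_k .
\]

\emph{Smoothness.} The case $k=1$ shows that $g$ is Lipschitz on $W$. Let
$Y\subseteq E_B$ be a finite dimensional subspace and $v\in Y$. Integration
by parts along lines shows that the distributional derivative
$\partial_v^kg$ on $W\cap Y$ is the bounded function $d_v^kg$. Every
partial derivative of order $k$ is a linear combination of operators
$\partial_v^k$. So all distributional derivatives of $g|_{W\cap Y}$ are
bounded, and this function is smooth by Sobolev's lemma.

Consequently
$g_k(y)(v_1,\dots,v_k)=\partial_{v_1}\cdots\partial_{v_k}g(y)$ defines a
symmetric $k$-linear form on $E_B$ for each $y\in W$. Polarization gives
$\|g_k(y)\|\le(k^k/k!)\,b_k\le e^kb_k$. For $y,y+v\in W$, Taylor's formula
on the segment between them gives
\[
\|g_k(y+v)-g_k(y)-g_{k+1}(y)(v,\cdot)\|\le e^{k+2}b_{k+2}\|v\|^2 .
\]
So $g$ is Fr\'echet smooth on $W$ with $\|g^{(k)}\|=\|g_k\|\le e^kb_k$.
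Finitely many such balls $W$ cover $K$.
\end{proof}

\section{The exponential law}

\begin{theorem}[Cartesian closedness, {\cite[3.3]{KMRq}}]\label{main}
Suppose that the quasianalytic weight sequence $Q$ is $\cL$-intersectable
and has moderate growth. Let $E_1,E_2,F$ be convenient vector spaces and
$U_i\subseteq E_i$ be $c^\infty$-open. Then for each mapping
$f:U_1\times U_2\to F$,
\[
f\in C^Q(U_1\times U_2,F)\iff f^\vee\in C^Q\bigl(U_1,C^Q(U_2,F)\bigr).
\]
Thus convenient vector spaces and $C^Q$-mappings form a cartesian closed
category. The implication $(\Leftarrow)$ does not require moderate growth.
\end{theorem}

\begin{proof}
Consider all functions
\begin{equation}\label{h}
h(t,s)=\ell\bigl(f(c_1(t),c_2(s))\bigr),
\end{equation}
where $L,M\in\cL(Q)$, $c_1$ is a $C^L$-curve in $U_1$, $c_2$ is a
$C^M$-curve in $U_2$, and $\ell\in F^*$. Since $c_1$ may be constant,
$f^\vee$ has values in $C^Q(U_2,F)$ if and only if each $h^\vee$ has values
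in $C^M(\R)$. In that case $h^\vee=T_{M,c_2,\ell}\circ f^\vee\circ c_1$.

The topology of $C^Q(U_2,F)$ is initial. Hence its continuous linear
functionals are the finite sums of functionals
$\lambda\circ T_{M,c_2,\ell}$ with $\lambda\in C^M(\R)^*$. So
$f^\vee\circ c_1$ is a $C^L$-curve if and only if all the corresponding
$h^\vee$ are. By (\ref{two}) we obtain
\begin{equation}\label{red}
f^\vee\in C^Q\bigl(U_1,C^Q(U_2,F)\bigr)
\iff\text{each function \eqref{h} is }C^{L,M}.
\end{equation}

($\Leftarrow$) Let $L\in\cL(Q)$, let $c=(c_1,c_2)$ be a $C^L$-curve in
$U_1\times U_2$, and let $\ell\in F^*$. Then
$(\ell\circ f\circ c)(t)=h(t,t)$, and $h$ is $C^{L,L}$ by \eqref{red}. On
each $I$ we get
\[
|(\ell\circ f\circ c)^{(n)}|
\le\sum_{j+k=n}\binom nj\rho^{n+1}j!\,L_j\;k!\,L_k
\le(n+1)\rho^{n+1}n!\,L_n .
\]
So $\ell\circ f\circ c\in C^L(\R)$, and $f$ is $C^Q$.

($\Rightarrow$) Let $h$ be as in \eqref{h} and put $g=\ell\circ f$. Fix $I$
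and $R\in\cR$. Apply (\ref{curve}) to $c_1$ with the weight $L$ and to
$c_2$ with the weight $M$. This gives disks $B_1$ and $B_2$. We regard
$E_1$ and $E_2$ as subspaces of $E=E_1\times E_2$ and put
$B=B_1\times B_2$. Then $c(t,s)=c_1(t)+c_2(s)$ is a smooth mapping
$I\times I\to E_B$, and its image $K\subseteq U_1\times U_2$ is compact in
$E_B$.

By (\ref{test}), $h=g\circ c$ is smooth on $I\times I$, and the sequence
$(\sup_K\|g^{(n)}\|)_n$ lies in $\cF^N$ for every $N\in\cL(Q)$. Since $Q$
is $\cL$-intersectable, it lies in $\cF^Q$. Moderate growth and
$Q\le L,M$ give
\[
(p+q)!\,Q_{p+q}\le(2D)^{p+q}\,p!\,L_p\;q!\,M_q .
\]
So there are $C,\sigma\ge1$ with
\[
\sup_K\|g^{(p+q)}\|\le C\sigma^{p+q}\,p!\,L_p\;q!\,M_q\qquad(p,q\ge0).
\]

Fa\`a di Bruno's formula, applied in $t$ and then in $s$, yields
\[
\frac{\partial_1^j\partial_2^kh}{j!\,k!}
=\sum_{\alpha,\beta}\frac{g^{(p+q)}(c)}{p!\,q!}
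\Bigl(\frac{c_1^{(\alpha_1)}}{\alpha_1!},\dots,
\frac{c_1^{(\alpha_p)}}{\alpha_p!},
\frac{c_2^{(\beta_1)}}{\beta_1!},\dots,
\frac{c_2^{(\beta_q)}}{\beta_q!}\Bigr).
\]
Here $\alpha=(\alpha_1,\dots,\alpha_p)$ and $\beta=(\beta_1,\dots,\beta_q)$
run through the tuples of positive integers, of any length, with sums $j$
and $k$ respectively. The tuple is empty if its sum is $0$. Put $n=j+k$.
There are at most $2^n$ terms. By \eqref{comp} and the monotonicity of $R$,
each has absolute value at most
\[
C\sigma^{p+q}\;L_p\prod_{i=1}^pL_{\alpha_i}R_{\alpha_i}^{\alpha_i}\;
M_q\prod_{i=1}^qM_{\beta_i}R_{\beta_i}^{\beta_i}
\le C(\sigma L_1M_1R_n)^nL_jM_k .
\]
Therefore $a_n(h,I)\le C(2\sigma L_1M_1R_n)^n$. The constants $C$ and
$\sigma$ depend on $R$, but the left-hand side does not. By (\ref{seq}),
$h$ is $C^{L,M}$, and \eqref{red} shows that $f^\vee$ is $C^Q$.

Finally, $C^Q(E_2,F)$ is convenient by (\ref{spaces}). So the equivalence
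for $U_i=E_i$ says that the category is cartesian closed.
\end{proof}

\begin{corollary}\label{iso}
Under the hypotheses of \textup{(\ref{main})}, the evaluation
$\ev:C^Q(U,F)\times U\to F$ is $C^Q$. The linear bijection
\[
C^Q(U_1\times U_2,F)\to C^Q\bigl(U_1,C^Q(U_2,F)\bigr),
\qquad f\mapsto f^\vee,
\]
is a $C^Q$-diffeomorphism and a bornological isomorphism.
\end{corollary}

\begin{proof}
The evaluation is $C^Q$ because $\ev^\vee$ is the identity. Hence
$(f,x,y)\mapsto f(x,y)$ is $C^Q$, and two applications of (\ref{main}) show
that $f\mapsto f^\vee$ is $C^Q$. Likewise
$(G,x,y)\mapsto\ev(\ev(G,x),y)$ is $C^Q$, so the inverse is $C^Q$ by
(\ref{main}). A linear $C^Q$-mapping takes disks to weakly bounded sets by
(\ref{test}), so it is bounded.
\end{proof}

\begin{remark*}
If $Q$ is non-quasianalytic and of moderate growth, the same proof works
with $\cL(Q)$ replaced by $\{Q\}$. It then gives the exponential law
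\cite[5.3]{KMRc}.
\end{remark*}

\section{More on $\cL$-intersectable sequences}\label{sec:int}

A sufficient condition for $\cL$-intersectability, log-convexity of an
auxiliary sequence, is given in \cite[1.6]{KMRq}. The growth condition
below is known to be necessary, see \cite{Ru}, \cite[1.8]{KMRq}, and
\cite[Section 2]{NRS}. We show that it is also sufficient. As in
\cite{Bo63} and \cite[1.6]{KMRq}, the larger weight is built block by
block.

Let $H_k=1+\frac12+\dots+\frac1k$, so that $H_k\sim\log k$. The means
$H_k/k$ decrease, and thus $H_j\ge(j/k)H_k$ for $1\le j\le k$.

\begin{theorem}\label{char}
A weight sequence $Q$ is $\cL$-intersectable if and only if there is a
$c>0$ such that $Q_k^{1/k}\ge cH_k$ for all $k\ge1$.
\end{theorem}

\begin{proof}
($\Rightarrow$) Let $L\in\cL(Q)$ have quotients $\nu_j$, and put
$S=\sum_j1/(j\nu_j)$. Monotonicity of $\nu$ gives $H_k/\nu_k\le S$. Hence
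\[
L_k\ge S^{-k}H_1\cdots H_k\ge S^{-k}H_k^k\,k!/k^k\ge(H_k/eS)^k .
\]
So the sequence $(k!\,H_k^k)$ lies in every $\cF^L$, and therefore in
$\cF^Q$.

($\Leftarrow$) We may assume that $c\le1$. For $j\le k$ the quotients
$\mu_j$ of $Q$ satisfy $\mu_j\ge Q_j^{1/j}\ge c\,(j/k)H_k$. Therefore
\begin{equation}\label{block}
\prod_{j=1}^k\max\{\mu_j,H_k\}\le\prod_{j=1}^k\frac{k\mu_j}{cj}
\le(e/c)^kQ_k .
\end{equation}
Let $a\notin\cF^Q$. Choose $0=k_0<k_1<\cdots$ with
$|a_{k_n}|\ge n^{3k_n}k_n!\,Q_{k_n}$ for $n\ge1$, and put
\[
\nu_j=n^2\max\{\mu_j,H_{k_n}\}\quad(k_{n-1}<j\le k_n),
\qquad L_k=\nu_1\cdots\nu_k .
\]
The sequence $\nu$ is nondecreasing and $\nu\ge\mu$. The $n$-th block
contributes at most $1/n^2$ to $\sum_j1/(j\nu_j)$. So $L\in\cL(Q)$. By
\eqref{block} we have $L_{k_n}\le(en^2/c)^{k_n}Q_{k_n}$. Hence
$|a_{k_n}|\ge(cn/e)^{k_n}k_n!\,L_{k_n}$, and $a\notin\cF^L$.
\end{proof}

Let $\log^n$ denote the $n$-fold iterated logarithm. The weights
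$Q^{\delta,n}$ of \cite[1.9]{KMRq}, with $n\ge2$ and $0<\delta\le1$,
satisfy
\[
(Q^{\delta,n}_k)^{1/k}\asymp\log k\cdots\log^{n-1}k\;(\log^nk)^\delta
\qquad(k\to\infty).
\]
After a change of finitely many terms, which affects none of the spaces,
they are weight sequences in the sense of (\ref{weights}). By (\ref{char})
all of them are $\cL$-intersectable. This was proved in \cite[1.9]{KMRq}
for $\delta=1$ and conjectured there for $\delta<1$.

\end{document}
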